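\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Hypoellipticity with finite and infinite loss of derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kohn found sums of squares of two complex vector fields on the Heisenberg group which are hypoelliptic and lose $k-1$ derivatives in the Sobolev norms. We study all sums of squares of complex vector fields in $\R^3$ which satisfy the bracket condition and whose real and imaginary parts span a contact distribution. We give a criterion for hypoellipticity in terms of the determinant of the coefficient matrix. For a class that contains Kohn's operators, the loss is exactly $k-1$ in all $L^p$ Sobolev and H\"older norms and exactly $k$ in the sup norms. Outside this class the loss can be infinite. For each $n\ge2$ we give two polynomial vector fields whose sum of squares $E$ is hypoelliptic, but for which $s$ derivatives of $Eu$ control only $s/n+O(1)$ derivatives of $u$. For analytic coefficients the criterion reduces to a condition on the leading Taylor polynomials of the determinant. This condition is also necessary, except possibly at isolated degenerate points.
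\end{abstract}

\section{Introduction}

A differential operator $E$ is \emph{hypoelliptic} if a distribution $u$ is smooth on each open set on which $Eu$ is smooth. It \emph{loses at most $d$ derivatives} in the Sobolev norms if $Eu\in H^{s+d}_\loc(U)$ implies $u\in H^s_\loc(U)$ for all $s$ and $U$. The loss in other norms is defined in the same way. Hypoellipticity does not by itself require that such a $d$ exist.

Sums of squares of real vector fields satisfying the bracket condition gain derivatives, by H\"ormander's theorem [Ho]. Kohn [K] proved the same for complex vector fields when brackets of order one span. He also studied, on $\R^3=\mathbb C\times\R$, the operators
\[
E_k=\bar L^*\bar L+(\bar z^kL)^*(\bar z^kL),\qquad
L=\frac{\partial}{\partial z}+i\bar z\frac{\partial}{\partial t},
\]
for which brackets of order $k+1$ are needed. His Theorems B and C say that $E_k$ is hypoelliptic, that it loses exactly $k-1$ derivatives in the Sobolev norms, and that it loses at least $k$ in the sup norms.

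Christ [Ch] showed that the bracket condition alone does not imply hypoellipticity. Parenti and Parmeggiani [PP2] recovered the examples of Kohn and Christ from their theory of operators with a large finite loss [PP1]. Bove, Derridj, Kohn and Tartakoff [BDKT], and then Khanh, Pinton and Zampieri [KPZ], extended Kohn's theorem to certain rigid hypersurfaces of finite type. Baracco and Zampieri [BZ] treated first order systems with factors $f(z)^k$ in place of $\bar z^k$. These extensions concern $L^2$ Sobolev norms and coefficients independent of $t$. The importance of the last restriction was shown by Bove, Mughetti and Tartakoff [BMT]. They proved that the operator $BB^*+B^*(t^{2\ell}+x^{2k})B$ in the plane, where $B=D_x+ix^{q-1}D_t$ and $q$ is even, is hypoelliptic exactly when $k<\ell q$.

In the introduction of [K], Kohn proposed the study of general nonnegative hermitian coefficients. We take this up for operators on an open set $\Omega\subset\R^3$ of the form
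\begin{equation}\label{E}
E=\sum_{i,j=1}^2Z_i^*a_{ij}Z_j,\qquad Z_1=L,\quad Z_2=\bar L,
\end{equation}
where $(a_{ij})$ is a smooth nonnegative hermitian matrix. We assume throughout that
\begin{enumerate}
\item the principal symbol of $E$ vanishes only where the symbol of $L$ does;
\item the function $a=\det(a_{ij})$ has no zero of infinite order.
\end{enumerate}
By Darboux's theorem this covers, locally and up to a positive factor, every $\sum X_j^*X_j$ in three variables for which the $X_j$ satisfy the bracket condition and their real and imaginary parts span a contact distribution (see Section 2). For $E_k$ we have $a=|z|^{2k}$.

The fields $L$, $\bar L$ and $T=-i\partial_t=\frac12[L,\bar L]$ are left invariant for the product $(z,t)(z',t')=(z+z',t+t'+2\Im z\bar z')$. For $x=(z,t)$ put
\[
\zeta=t+i|z|^2,\qquad |x|=|\zeta|^{1/2},\qquad \delta x=(\delta z,\delta^2t).
\]
Let $B(x,\delta)$ be the ball for the metric $d(x,y)=|x^{-1}y|$. In all degrees and orders of vanishing, $t$ has weight two.

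\begin{defin}
The \emph{initial form} of $a$ at $x$ is the first nonzero homogeneous term of the Taylor series of $y\mapsto a(xy)$ at $0$. Its degree is the \emph{order} of $a$ at $x$.
\end{defin}

\begin{defin}
Set
\[
m(x,\delta)=\sup_{B(x,\delta)}a,\qquad
\beta(x,\delta)=\delta+\frac{\delta^2}{m(x,\delta)}\sup_{B(x,\delta)}|Ta|.
\]
Let $0<\theta\le1$. \emph{Condition $(H_\theta)$} holds if for each compact subset of $\Omega$ there is $r_0>0$, and for each $\eta>0$ a constant $C_\eta$, such that
\[
\int_\delta^{r_0}\mathbf 1_{\{\beta(x,r)\le\eta\}}\,\frac{dr}r\ \ge\ \theta\log\frac1\delta-C_\eta
\]
for all $x$ in the compact set and $0<\delta<r_0$.
\end{defin}

Thus $a$ must be nearly independent of $t$ on a proportion $\theta$ of the scales. Condition $(H_1)$ holds whenever $\beta\to0$ locally uniformly as $\delta\to0$. This is so if $a$ is a smooth positive multiple of a function of $z$. It is also so if the order of $a$ never exceeds two.

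We write $\B^s$ for either the usual Sobolev space $L^p_s$, $1<p<\infty$, or the H\"older--Zygmund space $\Lambda_s$; in the second case we put $p=\infty$. Our results are as follows.

\begin{thmA}
Suppose that the order of $a$ is at most $2k$ at each point of $\Omega$, where $k\ge1$. Let $u$ be a distribution on an open set $U\subset\Omega$.
\begin{enumerate}
\item[\rm(i)] If $(H_\theta)$ holds, then $E$ is hypoelliptic. For $s\ge0$,
\[
Eu\in H_\loc^{s+\frac{k-1}2}(U)\quad\text{implies}\quad u\in H_\loc^{\theta s-\frac{k-1}2}(U).
\]
\item[\rm(ii)] If $(H_1)$ holds, then $Eu\in\B^s_\loc(U)$ implies $u\in\B^{s-k+1}_\loc(U)$ for all real $s$. If the derivatives of $Eu$ of order at most $j+k$ are locally bounded, so are those of $u$ of order at most $j$. None of these losses can be lowered if the order $2k$ is attained.
\end{enumerate}
\end{thmA}

In particular, Kohn's lower bound $k$ for the loss of $E_k$ in the sup norms is the exact value. Also, every sum of squares of the form \eqref{E} for which brackets of order two span is hypoelliptic, with no loss in $\B^s$.

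The next theorem shows that the factor $\theta$ in (i) cannot be improved when $\theta=1/n$. We know of no earlier example of a hypoelliptic sum of squares without a finite loss. Write $z=x_1+ix_2$ and $x_3=t-2x_1x_2$.

\begin{thmB}
For an integer $n\ge2$ let
\[
X_1=\bigl(x_1^5+ix_2^2(x_3^2+x_2^{8n})\bigr)L,\qquad X_2=\bar L,\qquad E=X_1^*X_1+X_2^*X_2 .
\]
These fields and their brackets of order at most six span at the origin. The operator $E$ is hypoelliptic on $\R^3$, and $Eu\in H^{s+2}_\loc$ implies $u\in H^{s/n-2}_\loc$ for $s\ge0$. Conversely, let $U$ be a neighborhood of the origin and $s\ge0$. If every $u\in L^2_\loc(U)$ with $Eu\in H^s_\loc(U)$ lies in $H^{s'}_\loc(U)$, then
\[
s'\le \frac sn+C_n,
\]
where $C_n$ depends only on $n$.
\end{thmB}

\begin{thmC}
Suppose that $a$ is real analytic. Let $\mathcal N$ be the set of points at which its initial form depends on $t$.
\begin{enumerate}
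\item[\rm(i)] If $\mathcal N$ is empty, then near each point $(H_\theta)$ holds for some $\theta>0$. Hence $E$ is hypoelliptic.
\item[\rm(ii)] If $\mathcal N$ has an accumulation point in $\Omega$, then $E$ is not hypoelliptic.
\item[\rm(iii)] If some initial form lies between two positive multiples of $|z|^{2j}|\zeta|^{2\ell}$, with integers $j\ge0$ and $\ell\ge1$, then $E$ is not hypoelliptic.
\end{enumerate}
\end{thmC}

\noindent\emph{Remarks.} The forms in (iii) are dense among the nonnegative forms of degree $2k\ge4$: add a small multiple of $|z|^{2j}|\zeta|^{2\ell}$ with $k=j+2\ell$ and $j\le1$. We expect that $E$ is hypoelliptic if and only if $\mathcal N$ is empty. We have not proved this in the remaining case, where $\mathcal N$ is discrete and none of its initial forms is as in (iii).

The main difficulty is that a cutoff function produces errors larger than the terms being estimated. We avoid this by passing to a system for $u$ and, roughly, $\bar Lu$, and measuring the two unknowns with different weights. The system then satisfies estimates without loss, and these can be localized in position and scale. The tools are borrowed: almost diagonal kernels as in Frazier and Jawerth [FJ], localization by slowly varying cutoffs as in Sj\"ostrand [Sj], and weights in the manner of Agmon [A]. The singular solutions use the reduction to the lowest Hermite mode, as in [PP1] and [BMT]. The proof of Lemma \ref{pencil} follows the method of Keldysh (see [GK]), which Pham The Lai and Robert [PR] applied to a related eigenvalue problem.

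\section{The operators $E$}

All the assertions are local. The class \eqref{E} is preserved by left translations and by the automorphisms $(z,t)\mapsto(Az,t\det A)$, $A\in GL(2,\R)$. Suppose $a(0)=0$. At the origin the hermitian form is then $|\alpha_1Lu+\alpha_2\bar Lu|^2$, and $|\alpha_1|\ne|\alpha_2|$ by our first assumption. An automorphism turns it into $|\bar Lu|^2$. Completing the square, and writing $a$ for $a/a_{22}$, we get
\begin{equation}\label{normal}
E=Y^*cY+L^*aL,\qquad Y=\bar L+\mu L,\qquad c(0)=1,\quad\mu(0)=a(0)=0.
\end{equation}
With $V=cYu$ this is the system
\begin{equation}\label{system}
\bar Lu=V/c-\mu Lu,\qquad LV+\bar LaLu=-Eu-\bar L(\bar\mu V).
\end{equation}

If $E=\sum X_j^*X_j$, write $X_j=b_jY+f_jL$, so that $a=\sum|f_j|^2$. Suppose that all $f_j$ vanish to order $k$ at $0$. By induction, a bracket of $r$ of the fields is a multiple of $Y$ plus a field of weight at least $k-r$. Since $T$ has weight $-2$, such brackets can span only if $k\le r-2$. Hence, if brackets of order $k+1$ span, the order of $a$ is at most $2k$.

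Let the order be at most $2k$ near $0$. By convex combination with constants we modify the coefficients away from $0$, so that \eqref{normal} is defined on $\R^3$, the order is everywhere at most $2k$, and $a=c=1$, $\mu=0$ outside a compact set.

Let $\G$ be the solvable group of pairs $q=(x,\delta)$, $\delta>0$, with product $(x,\delta)(x',\delta')=(x\cdot\delta x',\delta\delta')$. Its left Haar measure is $dq=\delta^{-5}dx\,d\delta$. Put $\G_1=\{\delta\le1\}$ and
\[
\la q,q'\ra=\frac{\delta^2+\delta'^2+d(x,x')^2}{\delta\delta'}\ \ge2 .
\]
This quantity is symmetric and left invariant, and $\int\la q,q'\ra^{-M}dq'<\infty$ for large $M$. A positive function $w$ is \emph{moderate of order $N$} if $w(q)\le w(q')\la q,q'\ra^N$. Let $\mathcal P$ be the compact set of nonnegative polynomials of degree at most $2k$ whose supremum on $B(0,1)$ is one. For $q\in\G_1$ set $a_q(y)=a(x\cdot\delta y)/m(q)$.

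\begin{lemma}\label{rescale}
On $\G_1$ we have $m\ge C^{-1}\delta^{2k}$, and $m$ and $\beta$ are moderate. Each derivative of $a_q$ is bounded by a polynomial independent of $q$. If $\delta_n\to0$, a subsequence of $a_{q_n}$ converges in $C^\infty_\loc$ to some $P\in\mathcal P$. If also $\beta(q_n)\to0$, then $P$ is independent of $t$.
\end{lemma}

\begin{proof}
The Taylor polynomial $\Pi_x$ of degree $2k$ of $y\mapsto a(xy)$ stays away from zero, uniformly in $x$. Hence $\sup_{|y|\le1}|\Pi_x(\delta y)|\ge C^{-1}\delta^{2k}$. Each derivative of $a(x\cdot\delta y)-\Pi_x(\delta y)$ is bounded by $\delta^{2k+1}$ times a fixed polynomial. This gives the bound for $m$. It also shows that $a_q$ is a polynomial of degree at most $2k$ with bounded coefficients, up to an error whose derivatives are bounded by $\delta$ times fixed polynomials. All norms on these polynomials are equivalent, so
\[
a_q(y)\le C(1+|y|)^C,\qquad|Ta_q(y)|\le C\beta(q)(1+|y|)^C.
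\]
The remaining assertions follow.
\end{proof}

It follows that an automorphism, or a smooth positive factor in $a$, changes $\beta$ only by a bounded factor. So our reductions preserve $(H_\theta)$ near $0$. A nonnegative polynomial of degree two cannot contain $t$, so $\beta\to0$ uniformly when $k=1$. Finally, if $P$ is the initial form at $x$, then
\begin{equation}\label{limit}
\lim_{\delta\to0}\beta(x,\delta)=\sup_{B(0,1)}|TP|\Big/\sup_{B(0,1)}P .
\end{equation}
Thus $(H_\theta)$ forces all initial forms to be independent of $t$.

\section{Loss of derivatives (part I)}

Here we prove the last assertion of Theorem A. The logarithmic test function is adapted from [K].

\begin{prop}\label{sharp}
If $a$ has order $2k\ge2$ at $0$, then $E$ loses at least $k-1$ derivatives in the spaces $\B^s$. If the initial form $P$ is independent of $t$, then $E$ loses at least $k$ derivatives in the sup norms.
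\end{prop}

\begin{proof}
On polynomials in $z,\bar z,\zeta$ the field $\bar L$ acts as $\partial/\partial\bar z$, which is onto. Since $\mu(0)=0$, we can solve degree by degree and use Borel's lemma to get a smooth $\tilde\zeta=\zeta+O(|x|^3)$ with $Y\tilde\zeta$ flat at $0$. For small $x\ne0$ it avoids the negative imaginary axis.

Let $u=\tilde\zeta^\nu$, where $\nu>2$ is not an integer. By \eqref{normal},
$|D^\alpha Eu|\le C|x|^{2(\nu+k-1-|\alpha|)}$. Summing over dyadic shells gives $Eu\in\B^s$ near $0$ for $s<\nu+k-1+2/p$. Choose $\varphi=T^M\varphi_0$, with $\varphi_0\in C_0^\infty$ and $M$ large, such that $(\zeta^\nu,\varphi)\ne0$. Then $|(u,\varphi(r^{-1}\cdot))|$ is comparable to $r^{2\nu+4}$ as $r\to0$. If $u\in\B^{s'}$ near $0$ and $0<s'<M$, this pairing is $O(r^{2s'+4-4/p})$. Hence $s'\le\nu+2/p$, which proves the first assertion.

Now let $u=\tilde\zeta^j\log\tilde\zeta$ with $j\ge3$. Then $Eu=b\log\tilde\zeta+R$, where $|D^\alpha R|\le C|x|^{2(j+k-1-|\alpha|)}$ and $b=E\tilde\zeta^j$ is smooth and vanishes to order $2(j+k-1)$. The part of $b$ of that degree is $-2ij\,\zeta^{j-1}\partial_{\bar z}(\bar zP)$, which has no term $t^{j+k-1}$. So $D^\alpha b(0)=0$ for $|\alpha|\le j+k-1$, and the corresponding derivatives of $Eu$ are bounded. But $T^ju$ is unbounded.
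\end{proof}

\section{Localization on the Heisenberg group}

Let $\mathcal S_0$ be the space of Schwartz functions all of whose moments vanish. A \emph{homogeneous operator of order $d$} is a left invariant convolution operator whose kernel is smooth off $0$ and homogeneous of degree $-4-d$. We use the following known facts.
\begin{enumerate}
\item Homogeneous operators preserve $\mathcal S_0$ (see [CGGP]).
\item The orthogonal projection $S$ onto $\ker\bar L$ is homogeneous of order $0$. Its range has $t$-spectrum in $\{\tau\ge0\}$, and $SL=0$. The operator $T^{-1}S$ is homogeneous of order $-2$, and so is the partial inverse $K$ of $-L\bar L$:
\begin{equation}\label{K}
-KL\bar L=-L\bar LK=I-S,\qquad KS=SK=0,\qquad -\bar K\bar LL=I-\bar S
\end{equation}
(see [GKS] and [St, Ch.~XIII]).
\item An operator of the Heisenberg calculus whose homogeneous model at a point is invertible has a two-sided parametrix near that point. Operators of this calculus do not enlarge wave front sets (see [BG], [CGGP], [Po]).
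\item Operators of order $-2$ in this calculus map $\B^s$ locally to $\B^{s+1}$. For $s>0$ see [RS] and [NS]. The other values of $s$ follow, since commutation with a right invariant vector field does not raise the order.
\end{enumerate}

Let $\Delta=-\frac12(L\bar L+\bar LL)$. Fix a real $\phi\in C_0^\infty(0,\infty)$ with $\int_0^\infty\phi(\delta^2)^2d\delta/\delta=1$. Functions of $\Delta$ of class $C_0^\infty(\R)$ have Schwartz kernels, and the kernel $\psi$ of $\phi(\Delta)$ is in $\mathcal S_0$ (Hulanicki's theorem; see [GM]). Put $\varphi_q(y)=\delta^{-2}\varphi(\delta^{-1}(x^{-1}y))$ and
\[
Wu(q)=(u,\psi_q)=\delta^2\phi(\delta^2\Delta)u(x),\qquad\|u\|_w=\|w\,Wu\|_{L^2(dq)}.
\]
Then $W^*W=I$. If $F$ is in the range of $S$, then $\Delta F=TF$, so that
\begin{equation}\label{CR}
WF(x,\delta)=\delta^2F_\delta(x),\qquad F_\delta=\phi(\delta^2T)F .
\end{equation}
A kernel is \emph{rapid} if it is $O(\la q,q'\ra^{-M})$ for every $M$. By Schur's test it defines a bounded operator on $L^2(w^2dq)$ for each moderate $w$.

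\begin{lemma}\label{diag}
Let $n$ be moderate on $\G$ or on $\G_1$, and let $b$ be smooth. Suppose each derivative of $y\mapsto b(x\cdot\delta y)/n(q)$ is bounded by a polynomial independent of $q$. Then $(b\varphi'_{q'},\varphi_q)/n(q)$ is rapid for $\varphi,\varphi'\in\mathcal S_0$.
\end{lemma}

\begin{proof}
By symmetry assume $\delta'\le\delta$, and translate $q$ to $(0,1)$. We are then pairing $\varphi'_{q'}$ with a function from a bounded set in $\mathcal S$. Expand this function by Taylor's formula at $x'$. Since the moments of $\varphi'$ vanish, the pairing is $O(\delta'^M(1+|x'|)^{-M})$.
\end{proof}

If $A$ is homogeneous of order $d$, then $A\psi_q=\delta^{-d}(A\psi)_q$. Hence, for $u\in\mathcal S_0$ and moderate $w$ on $\G$,
\begin{equation}\label{bounds}
\|Au\|_w\le C\|u\|_{w\delta^{-d}},\qquad\|bu\|_w\le C\|u\|_{wn}.
\end{equation}

In Sections 6 and 7 the norms are taken over $\G_1$. A function on $\G_1$ is \emph{negligible} if it is $O(\delta^M(1+|x|)^{-M})$ for every $M$. Let $u$ be a distribution of compact support. Then $Wu=O(\delta^{-M_0})$, where $M_0$ depends only on the order of $u$, and $Wu$ is negligible away from $\operatorname{supp}u\times\{0\}$. Also $u-W^*(\mathbf 1_{\G_1}Wu)$ is a Schwartz function, so its pairing with $\varphi_q$ is negligible for $\varphi\in\mathcal S_0$. Therefore \eqref{bounds} holds for such $u$, with a constant $C(u)$ added on the right. This constant is uniform over weights $w$ of a given order with $w(x,1)=1$, and over their products with a fixed moderate weight.

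\section{Estimates for polynomial coefficients}

In this section $P\ne0$ is a nonnegative polynomial of degree at most $2k$, and $m(x,\delta)=\sup_{B(x,\delta)}P$. This weight is moderate on $\G$, of an order depending only on $k$.

\begin{lemma}\label{coercive}
If $F\in\mathcal S$ and $\bar LF=0$, then $\|F\|^2_{\sqrt m/\delta}\le C_k\int P|LF|^2$.
\end{lemma}

\begin{proof}
By \eqref{CR} it suffices to prove
\begin{gather}
\int_0^\infty\!\!\int P|LF_\delta|^2dx\,\frac{d\delta}\delta\le C\int P|LF|^2dx,\label{one}\\
\int m(x,\delta)|F_\delta|^2dx\le C\delta^2\int P|LF_\delta|^2dx.\label{two}
\end{gather}

For \eqref{one}, fix $z$ and write $P(z,t)=|\pi(t)|^2$, where $\pi$ is a polynomial whose roots lie in $\Im t\le0$. The Fourier transform $g(\tau)$ of $LF(z,\cdot)$ is a Schwartz function vanishing for $\tau\le0$. If $\gamma$ is any such function and $\Im t_0\le0$, then $|\gamma(\tau)|\le\int_0^\tau|(i\partial_\tau-t_0)\gamma|$. Hardy's inequality gives
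\[
\|\tau^{-j-1}\gamma\|\le2\|\tau^{-j}(i\partial_\tau-t_0)\gamma\|\qquad(j\ge0).
\]
The derivative $\pi^{(j)}$ is a sum of polynomials obtained from $\pi$ by deleting $j$ linear factors. Hence $\|\tau^{-j}\pi^{(j)}(i\partial_\tau)g\|\le C\|\pi(i\partial_\tau)g\|$. By the Leibniz rule,
\[
\int_0^\infty\|\pi(i\partial_\tau)(\phi(\delta^2\tau)g)\|^2\frac{d\delta}\delta
\le C\sum_j\|\tau^{-j}\pi^{(j)}(i\partial_\tau)g\|^2\le C\|\pi(i\partial_\tau)g\|^2 .
\]
Integration in $z$ gives \eqref{one}.

For \eqref{two} we may take $\delta=1$, by dilation. Let $f=F_1$ and $f^*(x)^2=\int|f(xy)|^2(1+|y|)^{-2k-5}dy$. We claim that for each $\varepsilon>0$
\begin{equation}\label{LS}
|f(x)|^2\le\varepsilon f^*(x)^2+\frac{C_\varepsilon}{m(x,1)}\int_{B(x,1)}P|Lf|^2 .
\end{equation}
If not, after translation there are $P_n\in\mathcal P$ and functions $f_n$ of this kind with $f_n(0)=1$, with $f_n^*(0)$ bounded, and with $\int_{B(0,1)}P_n|Lf_n|^2\to0$. The $f_n$ are reproduced by convolution with one fixed Schwartz function. So their derivatives have uniform polynomial bounds, and a subsequence converges in $C^\infty_\loc$ to some $f_\infty$, while $P_n$ converges in $\mathcal P$. On $B(0,1)$ we get $Lf_\infty=\bar Lf_\infty=0$, and hence $Tf_\infty=0$. The function $f_\infty(0,\cdot)$ has spectrum in $\operatorname{supp}\phi$. It is therefore entire, hence constant, hence zero. This contradicts $f_\infty(0)=1$.

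Multiply \eqref{LS} by $m(x,1)$ and integrate. Since $m(x,1)\le Cm(xy,1)(1+|y|)^{2k}$, the term with $f^*$ is absorbed for small $\varepsilon$. This proves \eqref{two}.
\end{proof}

Guided by \eqref{system}, we define
\[
\D_P(u,V)=(\bar Lu,\ LV+\bar LPLu,\ \bar SV).
\]
We give pairs and triples the norms
\begin{align*}
\|(u,V)\|_w^2&=\|u\|^2_{w\sqrt m/\delta}+\|V\|^2_{w/\sqrt m},\\
\|(f_1,f_2,f_3)\|_w^2&=\|f_1\|^2_{w\sqrt m}+\|f_2\|^2_{w\delta/\sqrt m}+\|f_3\|^2_{w/\sqrt m}.
\end{align*}

\begin{prop}\label{model}
Let $\omega=\omega(\delta)$ be moderate of order $N$. Suppose that either $\omega=1$ or $P$ is independent of $t$. Then, for $u,V\in\mathcal S_0$,
\[
\|(u,V)\|_\omega\le C_{k,N}\|\D_P(u,V)\|_\omega .
\]
\end{prop}

\begin{proof}
Let $(f_1,f_2,f_3)=\D_P(u,V)$, let $R$ be its norm, and put $F=Su$. By \eqref{K}, $u-F=-KLf_1$, so \eqref{bounds} gives $\|u-F\|_{\omega\sqrt m/\delta}\le CR$. Since $SL=0$, the function
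\[
g=-S\bar LPLF=-Sf_2+S\bar LPL(u-F)
\]
satisfies $\|g\|_{\omega\delta/\sqrt m}\le CR$. Lemma \ref{coercive} gives $\|F\|^2_{\sqrt m/\delta}\le C(g,F)$, and hence
\begin{equation}\label{toep}
\|F\|_{\sqrt m/\delta}\le C\|g\|_{\delta/\sqrt m}.
\end{equation}

Suppose $P$ is independent of $t$. Mollify $\omega(\tau^{-1/2})$ in the variable $\log\tau$ to get a comparable smooth function $\tilde\omega(\tau)$. The operator $\tilde\omega(T)$ preserves $\mathcal S\cap\ker\bar L$ and commutes with $S\bar LPL$. So we may apply \eqref{toep} to $\tilde\omega(T)F$. As $m$ is independent of $t$, formula \eqref{CR} and Plancherel's theorem in $t$ show that this inserts the weight $\omega$ on both sides.

In both cases, then, $\|u\|_{\omega\sqrt m/\delta}\le CR$. Finally $V=f_3-\bar K\bar L(f_2-\bar LPLu)$, and \eqref{bounds} bounds $V$.
\end{proof}

\section{The main estimate}

We return to \eqref{normal}. The operator $\D_a$ and the norms of pairs and triples are defined as above, now over $\G_1$ and with the weight $m$ of $a$.

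\begin{defin}
A weight $w$ on $\G_1$ is \emph{$(N,\rho,\eta)$-admissible} if it is moderate of order $N$, if $w(x,1)=1$, and if the following hold whenever $\la q,q'\ra\le\rho$:
\begin{enumerate}
\item $\frac12\le w(x',\delta')/w(x,\delta')\le2$;
\item $w(x,\delta')=w(x,\delta)$ if $\beta(q)>\eta$.
\end{enumerate}
\end{defin}

\begin{prop}\label{main}
For each $N$ there are $\rho,\eta,\varepsilon,C>0$ with the following property. Let $v$ be a distribution supported in $B(0,\varepsilon)$ whose wave front set lies in $\{\tau>0\}$. If $w$ is $(N,\rho,\eta)$-admissible and $\|(v,cYv)\|_w<\infty$, then
\[
\|v\|_{w\sqrt m/\delta}\le C\|Ev\|_{w\delta/\sqrt m}+C(v),
\]
where $C(v)$ does not depend on $w$.
\end{prop}

\begin{proof}
For a pair $\Phi$ of functions on $\G_1$ set
\[
\mathbf A_a\Phi=(\Phi-WW^*\Phi,\ W\D_aW^*\Phi)\quad\text{on }\G_1.
\]
We measure $\Phi$ and the first entry in $L^2$ with the weights for pairs, and the second entry with the weights for triples. After conjugation by these weights, $\mathbf A_a$ is $(I,0)$ plus an operator with rapid kernel, by Lemmas \ref{rescale} and \ref{diag}. The bounds depend on $w$ only through $N$.

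\emph{Step 1.} There is $C_1=C_1(k,N)$ such that for each $\rho_1$ we can find $\rho,\eta,\delta_1$ for which
\begin{equation}\label{local}
\|\Phi\|\le C_1\|\mathbf A_a\Phi\|
\end{equation}
whenever $w$ is admissible and $\Phi$ is supported in $\{\la q,\cdot\ra\le\rho_1\}$ for some $q=(x,\delta)$ with $\delta\le\delta_1$.

To see this, substitute $u=\delta m(q)^{-1/2}\tilde u_q$ and $V=m(q)^{1/2}\tilde V_q$. This preserves the form of the norms, moves $q$ to $e=(0,1)$, and replaces $a$ by $a_q$. If $\beta(q)>\eta$, let $\omega=1$ and allow any $P\in\mathcal P$. Otherwise let $\omega(r)=w(x,\min(1,\delta r))/w(q)$ and allow only those $P\in\mathcal P$ which are independent of $t$. Since $W^*\Phi\in\mathcal S_0$, Proposition \ref{model} gives $\|\Phi\|\le C_0\|\mathbf A_P\Phi\|$, in the norms on $\G$ defined by $P$ and $\omega$. Here $C_0=C_0(k,N)$.

The kernels are uniformly rapid. So for $\rho$ large, the part of $\mathbf A_P\Phi$ outside $\{\la e,\cdot\ra\le\rho\}$ has norm at most $\|\Phi\|/4C_0$. On this compact set the translate of $w/w(q)$ is within a factor two of $\omega$. If $\eta$ and $\delta_1$ are small, Lemma \ref{rescale} provides an allowed $P$ for which, on the same set, the kernels of $\mathbf A_P$ and $\mathbf A_{a_q}$ are as close as we wish, and so are the two weights $m$. This proves \eqref{local}, with $C_1$ a numerical multiple of $C_0$.

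\emph{Step 2.} The group $\G$ is solvable, and hence amenable. By Reiter's property [Re] there is a continuous $\vartheta\ge0$ of compact support, with $\|\vartheta\|_{L^2}=1$, whose left translates by a given compact set are as close to $\vartheta$ in $L^2$ as we wish. Put $\vartheta^q(q')=\vartheta(q'^{-1}q)$. Then $\int_\G\vartheta^q(q')^2dq=1$. The integral
\[
\int_\G|\vartheta^q(q')-\vartheta^q(q'')|^2dq
\]
is always at most four, and can be made small when $\la q',q''\ra$ is below any given bound. By Minkowski's inequality and Schur's test we can thus choose $\vartheta$ so that
\[
\int_\G\|[\mathbf A_a,\vartheta^q]\Phi\|^2dq\le\frac1{4C_1^2}\|\Phi\|^2 .
\]
The support of $\vartheta$ determines $\rho_1$, and Step 1 then gives $\rho,\eta,\delta_1$. Apply \eqref{local} to $\vartheta^q\Phi$ and integrate in $q$. If $\|\Phi\|<\infty$, we obtain
\[
\|\Phi\|^2\le4C_1^2\|\mathbf A_a\Phi\|^2+2\|\mathbf 1_{\{\delta\ge\delta_1/\rho_1\}}\Phi\|^2 .
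\]

\emph{Step 3.} Let $V=cYv$ and $\Phi=W(v,V)$ on $\G_1$. Up to a negligible term, $\mathbf A_a\Phi=(0,W\D_a(v,V))$. Hence
\[
\|(v,V)\|_w\le C\|\D_a(v,V)\|_w+C(v),
\]
with $C$ independent of $\varepsilon$. By the hypothesis on the wave front set, $V$ is the sum of a Schwartz function and a distribution with spectrum in $\{\tau>0\}$. So $W\bar SV$ is negligible.

The other two entries of $\D_a(v,V)$ are given by \eqref{system}. Lemma \ref{diag} applies to $\mu$ with $n=|x|+\delta$, and $m\le Cn$. Moreover $Wv$ and $WV$ are negligible where $n\ge3\varepsilon$. Thus \eqref{bounds} gives
\[
\|V/c\|_{w\sqrt m}+\|\mu Lv\|_{w\sqrt m}+\|\bar L(\bar\mu V)\|_{w\delta/\sqrt m}\le C\varepsilon\|(v,V)\|_w+C(v).
\]
For small $\varepsilon$ this is absorbed.
\end{proof}

\section{Conclusion of the proof of Theorem A}

Where $a>0$, the model of $E$ is, after an automorphism, a Folland--Stein operator $\Delta+\alpha T$ with $-1<\alpha<1$. It is invertible [FS], so $E$ gains one derivative there. It remains to treat \eqref{normal} near $0$. We may assume that $u$ has compact support. The sign $\equiv$ will mean equality near $0$ modulo smooth functions.

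\medskip
\emph{Reduction to the range of $S$.} By \eqref{K}, the model $-L\bar L+TS$ of $E+TS$ at $0$ has the inverse $K+T^{-1}S$. Let $G$ be a parametrix of $E+TS$, of order $-2$. Put $f=Eu$ and $u'=u-Gf$, and let $h$ be $TGf$ cut off near $0$. Then
\begin{equation}\label{reduce}
u'\equiv GTSu,\qquad Eu'\equiv Sh .
\end{equation}
The distribution $h$ is as regular as $f$. Near $0$ the wave front set of $u'$ lies in $\{\tau>0\}$, since that of $Su$ does.

Fix a ball $B_0$ about $0$ on which \eqref{reduce} and $(H_\theta)$ hold. Let $N$ be large, depending on $a$, $s$, $\theta$ and the order of $u'$. Take $\rho,\eta,\varepsilon$ from Proposition \ref{main} for the order $7N$, with $B(0,2\varepsilon)\subset B_0$. Let $v=\varrho u'$, where $\varrho\in C_0^\infty(B(0,\varepsilon))$ equals one on $B(0,\varepsilon/2)$. Then $W(Ev)-W(Sh)$ is negligible over $B(0,\varepsilon/3)$. Also
\[
u\equiv Gf+GT(Sv+SGf),
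\]
and both $GT$ and $S=T(T^{-1}S)$ preserve $\B^s$ locally. So it suffices to prove the asserted regularity for $Sv$.

Let $F$ be $Sv$ or $Sh$. Locally, and modulo smooth functions, $F$ has spectrum in a cone on which $\tau$ is comparable to the full frequency. On such a cone $\phi(\delta^2\tau)$ is an ordinary Littlewood--Paley multiplier. Hence, near any point,
\begin{equation}\label{LP}
F\in L^p_s\iff\Bigl(\int_0^1\delta^{-4s}|F_\delta|^2\frac{d\delta}\delta\Bigr)^{1/2}\in L^p,\qquad
F\in\Lambda_s\iff F_\delta=O(\delta^{2s}).
\end{equation}

\emph{The weights.} Let $D_r$ be the set of $x$ such that $\beta(x,r')>\eta$ for some $r'\le1$ in $[r/\rho,r\rho]$. Given a set $B'$ and numbers $R\ge1$, $0\le N_1\le N$, $0<\delta_0\le1$, define
\begin{gather*}
\chi(x,r)=\min\Bigl(1,\frac{d(x,D_r)}{Rr}\Bigr),\qquad
\sigma(x,r)=-N+(N+N_1)\mathbf 1_{\{r\ge\delta_0\}}\Bigl(1-\frac{d(x,B')}{Rr}\Bigr)_+,\\
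w(x,\delta)=\exp\int_\delta^1\sigma(x,r)\chi(x,r)\,\frac{dr}r .
\end{gather*}
We have $|\sigma\chi|\le N$, and the values of $\sigma\chi$ at $(x,r)$ and $(x',r)$ differ by at most $3N\min(1,d(x,x')/Rr)$. So
\[
\Bigl|\log\frac{w(x,\delta)}{w(x',\delta)}\Bigr|\le6N\log\Bigl(1+\frac{d(x,x')}{R\delta}\Bigr).
\]
Since $\chi(\cdot,r)=0$ on $D_r$, all these weights are $(7N,\rho,\eta)$-admissible once $R$ is large. Fix such an $R$. As $\beta$ is moderate, there is $\eta'>0$ such that $\chi=1$ wherever $\beta\le\eta'$. Condition $(H_\theta)$ now gives
\begin{equation}\label{good}
\int_\delta^1\chi(x,r)\,\frac{dr}r\ge\theta\log\frac1\delta-C\qquad(x\in B_0).
\end{equation}
Hence $w\le C(\delta_0)\delta^{\theta N}$ over $B_0$. For large $N$ the norm $\|(v,cYv)\|_w$ is therefore finite, and Proposition \ref{main} applies.

\medskip
\emph{Proof of} (i). Take $B'=B(0,\varepsilon/4)$ and $N_1=2s$. Uniformly in $\delta_0$ we have
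\[
w\le\delta^{-2s}\ \text{ everywhere},\qquad w\le C\delta^{\theta N}\ \text{ over }B_0\setminus B(0,\varepsilon/3).
\]
Also $\delta/\sqrt m\le C\delta^{1-k}$ and $h\in H^{s+(k-1)/2}$. By \eqref{CR} and \eqref{LP}, the norm $\|Ev\|_{w\delta/\sqrt m}$ is bounded independently of $\delta_0$. By Proposition \ref{main} and \eqref{bounds}, so is $\|Sv\|_{w\sqrt m/\delta}$. For $x\in B'$ and $\delta\ge\delta_0$, inequality \eqref{good} gives $w\sqrt m/\delta\ge C^{-1}\delta^{-2\theta s+k-1}$. Let $\delta_0\to0$. Then $Sv\in H^{\theta s-(k-1)/2}$ near $0$, by \eqref{LP}.

\medskip
\emph{Proof of} (ii). Let $q_0=(x^0,\delta_0)$ with $|x^0|<\varepsilon/4$. Take $B'=\{x^0\}$ and $N_1=N$. Since $\theta=1$, the integral $\int_0^1(1-\chi)\,dr/r$ is bounded on $B_0$. So over $B_0$, uniformly in $q_0$, the weight $w$ is comparable to
\[
\delta^N\bigl(\delta+\delta_0+d(x,x^0)\bigr)^{-2N},\quad\text{and hence to}\quad\delta_0^{-N}\la q_0,q\ra^{-N}.
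\]
Up to a negligible term, $W(Sv)$ is obtained from $Wv$ by a rapid kernel. Use the Schwarz inequality, then Proposition \ref{main}, and then the fact that $m$ is moderate. This gives
\[
|W(Sv)(q_0)|\le\frac{C\delta_0^2}{m(q_0)}\bigl\|\la q_0,\cdot\ra^{-N'}W(Sh)\bigr\|_{L^2(\G_1)}+C\delta_0^{N'} .
\]
Here and below $N'$ is $N$ minus a constant independent of $N$. The second term accounts for the part of $W(Ev)$ outside $B(0,\varepsilon/3)$, where $w\le C\delta^N$ over $B_0$.

The function $W(Sh)$ is reproduced by a rapid kernel, up to a negligible term. So the $L^2$ norm may be replaced by the $L^1$ norm. Let $\mathcal M$ be the maximal operator for the balls $B(x,r)$. For $|x|<\varepsilon/4$ we obtain
\[
|(Sv)_\delta(x)|\le C\delta^{2-2k}\int_0^1\min\Bigl(\frac\delta r,\frac r\delta\Bigr)^{N'}\mathcal M\bigl((Sh)_r\bigr)(x)\,\frac{dr}r+C\delta^{N'}.
\]
By \eqref{LP}, together with the Fefferman--Stein maximal inequality [St, Ch.~II] when $p<\infty$, we get $Sv\in\B^{s-k+1}$ near $0$ whenever $h\in\B^s$.

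If the derivatives of $Eu$ of order at most $j+k$ are locally bounded, then locally $Eu\in\Lambda_{j+k}$, and so $u\in\Lambda_{j+1}\subset C^j$. The losses are sharp by Proposition \ref{sharp} and \eqref{limit}. This proves Theorem A. \qed

\section{Loss of derivatives (part II). Proof of Theorem B}

Write $X_1=fL$. Then $(\operatorname{ad}\bar L)^jX_1=(\bar L^jf)L-2j(\bar L^{j-1}f)T$. Since $\bar L^4f(0)=0$ and $\bar L^5f(0)\ne0$, the brackets with $j=5,6$ span at $0$ together with $\bar L$.

Here $a=x_1^{10}+x_2^4g^2$ with $g=x_3^2+x_2^{8n}$, so the order is at most ten. Let $[b]$ denote the supremum of $|b|$ on $B(x,\delta)$. For polynomials of bounded degree, $[b_1b_2]$ is comparable to $[b_1][b_2]$. Since $|Ta|\le4x_2^4g^{3/2}$,
\[
\beta(x,\delta)\le\delta+C\,\frac{\delta^2}{[g]^{1/2}}\cdot\frac{[x_2]^4[g]^2}{\delta^{10}+[x_2]^4[g]^2}.
\]
Both fractions are at most one. If $\beta>\eta$ and $\delta$ is small, both are bounded below. Then $[g]\le C\delta^4$ and $(|x_2|+\delta)^2\ge C^{-1}\delta$, so that
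\[
C_\eta^{-1}|x_2|^{2n}\le\delta\le C_\eta|x_2|^2 .
\]
This proves $(H_{1/n})$. Theorem A(i) with $k=5$ gives the positive assertions.

For the converse we construct functions which oscillate at frequency $\varepsilon^{-4n}$ while their images under $E$ oscillate only at frequency $\varepsilon^{-4}$.

\medskip
\emph{Rescaling.} In the coordinates $x_1,x_2,x_3$ we have $\bar L=\frac12(\partial_1+i\partial_2)-2ix_1\partial_3$. Replace the coordinates by $\varepsilon^{2n}x_1$, $\varepsilon x_2$, $\varepsilon^{4n}x_3$, and put $\lambda=\varepsilon^{2n-2}$. Take the Fourier transform in $x_3$, so that $x_3$ acts as $i\partial_\tau$. After multiplication by $\varepsilon^{2n}$ the fields become
\[
\bar L=\bar L_0+\tfrac i2\varepsilon\lambda\partial_2,\quad L=L_0-\tfrac i2\varepsilon\lambda\partial_2,\qquad
\bar L_0=\tfrac12\partial_1+2\tau x_1,\quad L_0=\tfrac12\partial_1-2\tau x_1 .
\]
The coefficient $a$ becomes $\varepsilon^{20}\lambda^8(a_0+\lambda^2x_1^{10})$, where $a_0=x_2^4g^2$. For any $V$ we then have $\varepsilon^{4n}Eu=-Lf_1-\varepsilon^{20}\lambda^8f_2$, with
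\begin{equation}\label{f12}
f_1=\bar Lu-\varepsilon^{20}\lambda^8V,\qquad f_2=LV+\bar L(a_0+\lambda^2x_1^{10})Lu .
\end{equation}

Let $\mathcal C_\nu$ be the space of functions $\varphi(\sqrt\tau x_1,x_2,\tau)$ on $\{\tau>0\}$, supported in $1\le x_2\le2$, such that
\[
(\tau\partial_\tau)^i\partial_2^j\varphi(\cdot,x_2,\tau)=O\bigl(\tau^{-\nu}(1+\tau)^{-M}\bigr)\quad\text{in }\mathcal S(\R)
\]
for all $i,j,M$. These spaces increase with $\nu$. The operators $L_0$ and $\bar L_0$ lower $\nu$ by $\frac12$, while $x_1$ and $x_3$ raise it by $\frac12$ and $1$. At $\lambda=0$, \eqref{f12} is the map
\[
\D_0:\mathcal C_\nu\times\mathcal C_{\nu+7/2}\to\mathcal C_{\nu-1/2}\times\mathcal C_{\nu+3},\qquad
\D_0(u,V)=(\bar L_0u,\ L_0V+\bar L_0a_0L_0u).
\]
The coefficient of $\lambda^j$ in \eqref{f12} raises the indices of the target by at most $j/2$.

\begin{lemma}\label{ode}
For all large $\nu$, the map $\D_0$ is onto and has a null vector with $u\ne0$.
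\end{lemma}

\begin{proof}
On $\mathcal S(\R)$ the operator $\bar L_0$ is onto, with kernel spanned by $e_0=\tau^{1/4}e^{-2\tau x_1^2}$. The operator $L_0$ is an isomorphism onto the orthogonal complement of $e_0$. So we may solve the first equation, and then use $V$ to solve the second up to a multiple of $e_0$. To remove this multiple we add $\tau^{-1/2}\varphi(x_2,\tau)e_0$ to $u$. Put $e_1=\tau^{-1/2}L_0e_0$ and $b=x_2^{4n}$. Up to a constant and powers of $\tau$ and $x_2$, the operator to be inverted is
\[
\mathcal Q\varphi=\frac1{\|e_1\|^2}\int e_1\,(b^2-\partial_\tau^2)^2(\varphi e_1)\,dx_1
=(b^2-\partial_\tau^2)^2\varphi+\sum_{j\ge1,\ i+j\le4}c_{ij}\,b^{4-i-j}\tau^{-j}\partial_\tau^i\varphi ,
\]
where the $c_{ij}$ are constants. A dilation of $\tau$ reduces this to $b=1$ and preserves our spaces.

The operator $(1-\partial_\tau^2)^2$ has an exponentially decreasing fundamental solution. For large $\tau_0$, a Neumann series on $[\tau_0,\infty)$ therefore gives a right inverse of $\mathcal Q$ with kernel $O(e^{-|\tau-\tau'|/2})$, as well as a nonzero exponentially decreasing null solution. The right inverse preserves rapid decrease. Continue the solutions to $(0,\tau_0]$. There $\tau^4\mathcal Q$ is a monic polynomial in $\tau\partial_\tau$ with polynomial coefficients. By Gronwall's inequality, for large $\nu$ the bound $\mathcal Q\varphi=O(\tau^{-\nu-4})$ implies $\varphi=O(\tau^{-\nu})$, and likewise for the derivatives. The construction is linear in the data, so it preserves smoothness and support in $x_2$.
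\end{proof}

Fix such a $\nu$, depending only on $n$, and a null vector $(u_0,V_0)$. By the lemma we find successively $(u_j,V_j)\in\mathcal C_{\nu+j/2}\times\mathcal C_{\nu+(7+j)/2}$, polynomial in $\varepsilon$, such that $\sum\lambda^j(u_j,V_j)$ solves $f_1=f_2=0$ as a formal series in $\lambda$. Let $\kappa$ be smooth, zero on $(-\infty,1]$ and one on $[2,\infty)$. Set
\[
(u,V)=\kappa(\tau/\lambda^2)\sum_{j<J}\lambda^j(u_j,V_j).
\]
On the support we have $\lambda\le\sqrt\tau$, and the two are comparable where $\kappa$ is differentiated. Hence $u$ is bounded in $\mathcal C_\nu$, and $\lambda^{-J}\varepsilon^{4n}Eu$ is bounded in $\mathcal C_{\nu+3+J/2}$, as $\varepsilon\to0$.

Return to the original coordinates, in which $u$ is a Schwartz function. Each derivative now costs at most a factor $\varepsilon^{-4n}\tau=\varepsilon^{-4}\tau/\lambda^2$, while $Eu$ carries the factor $(\lambda^2/\tau)^{J/2}$. So, for an integer $s\ge0$ and $J>2s$,
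\[
\|Eu\|_{H^s}+\|u\|_{L^2}\le C\varepsilon^{-4s-C_n},
\]
with $C_n$ independent of $s$. In the rescaled variables $u\to u_0\ne0$ on compact intervals of $\tau>0$. Hence $\|u\|_{H^{s'}}\ge C^{-1}\varepsilon^{-4ns'+C_n}$ for $s'\ge0$.

Let $\varrho\in C_0^\infty(U)$ equal one near $0$. Multiplication of $u$ by the original $x_1$ or $x_3$ gains at least a factor $\varepsilon^2$, and $|x_2|\le2\varepsilon$ on the support. So $(1-\varrho)u$ is $O(\varepsilon^M)$ in each Sobolev norm, for every $M$. Under the hypothesis of Theorem B the closed graph theorem gives
\[
\|\varrho u\|_{H^{s'}}\le C(\|Eu\|_{H^s}+\|u\|_{L^2}).
\]
Letting $\varepsilon\to0$ we find $4ns'\le4s+2C_n$. For general $s$ we round up to an integer. This proves Theorem B. \qed

\section{Analytic coefficients. Proof of Theorem C}

\emph{Proof of} (i). Let $x$ range over a small closed ball, and put
\[
\gamma(\delta)=\max_x\ \min_{\delta\le r\le r_0}\beta(x,r).
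\]
The minima are continuous in $x$. By \eqref{limit} they decrease to zero as $\delta\to0$, so $\gamma(\delta)\to0$ by Dini's theorem. The function $\gamma$ is bounded and subanalytic. By the \L ojasiewicz inequality [BM], $\gamma(\delta)\le C\delta^\alpha$ for some $\alpha>0$.

So for each $x$ and $\delta$ there is $r\ge\delta$ with $r\le\beta(x,r)\le C\delta^\alpha$. Since $\beta$ is moderate, there is $M>1$ such that $\beta(x,r')\le C\delta^\alpha(r'/r)^M$ for $r'\ge r$. Hence $\beta(x,\cdot)\le\eta$ on $[r,\,C_\eta^{-1}r\delta^{-\alpha/M}]$. This interval lies in $[\delta,r_0]$ for small $\delta$. Thus $(H_\theta)$ holds with $\theta=\alpha/M$.

\medskip
For (iii) and (ii) we solve \eqref{system}, with $Eu=0$, by a series in decreasing powers of $\tau>0$.

\medskip
\emph{Proof of} (iii). Let $P$ be the initial form at $0$ in \eqref{normal}, and let $k=j+2\ell$. After a Fourier transform in $t$ we have $\bar L=\partial_{\bar z}+\tau z$, $L=\partial_z-\tau\bar z$ and $t=i\partial_\tau$. Let $\mathcal F$ be the kernel of $\partial_{\bar z}+z$ in $\mathcal S(\mathbb C)$. It consists of the rapidly decreasing sequences in the orthonormal basis $e_n=c_nz^ne^{-|z|^2}$. Define $Q(\nu)$ on $\mathcal F$ by
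\[
-S\bar LPL\bigl(\tau^\nu\varphi(\sqrt\tau z)\bigr)=\tau^{\nu+1-k}\bigl(Q(\nu)\varphi\bigr)(\sqrt\tau z).
\]

\begin{lemma}\label{pencil}
The inverse $Q(\nu)^{-1}$ is a meromorphic family of operators on $\mathcal F$. For some $\nu\in\mathbb C$, the operator $Q(\nu)$ has a nonzero null vector in $\mathcal F$.
\end{lemma}

\begin{proof}
At $\tau=1$, the operators $z,\bar z,\partial_z,\partial_{\bar z}$ are linear combinations of $L$, $\bar L$, $\partial_z+\bar z$ and $\partial_{\bar z}-z$. The last two commute with the first two, and they shift the $e_n$ with weights $O(\sqrt{n+1})$. On $\tau^\nu\varphi(\sqrt\tau z)$ the variable $t$ acts as $i\tau^{-1}(\nu+\frac12z\partial_z+\frac12\bar z\partial_{\bar z})$. Since $P$ has degree $2\ell$ as a polynomial in $t$, it follows that
\begin{equation}\label{band}
Q(\nu)=\sum_{l=0}^{2\ell}\nu^lQ_l,\qquad Q_l\text{ a band matrix with entries }O((n+1)^{k-l}).
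\end{equation}
Let $\mathsf Ne_n=(n+1)e_n$, $\mathsf H=\mathsf N^j(\mathsf N+|\nu|)^{2\ell}$ and $\nu_0=(k-1)/2$. We claim that
\begin{equation}\label{pos}
Q(\nu)\ge C^{-1}\mathsf H\qquad\text{when }\Re\nu=\nu_0 .
\end{equation}
By Lemma \ref{coercive} and \eqref{bounds}, $\|z^j\zeta^\ell T^{1/2}F\|^2_{L^2}\le C\int P|LF|^2$ for $F\in\mathcal S\cap\ker\bar L$. Apply this to $\hat F=\kappa(\varepsilon\log\tau)\tau^\nu\varphi(\sqrt\tau z)$, with $\kappa\in C_0^\infty(\R)$. Multiply by $\varepsilon$ and let $\varepsilon\to0$. The right side tends to a constant times $(Q(\nu)\varphi,\varphi)$. On the left, $\zeta$ acts on $\gamma(\tau)e^{-\tau|z|^2}$ by replacing $\gamma$ with $i\gamma'$. So $e_n$ is sent to a multiple of $e_{n+j}$ whose squared modulus is comparable to
\[
(n+1)^j\prod_{r=0}^{\ell-1}\Bigl|\nu+\frac{n+1}2-r\Bigr|^2 .
\]
Each factor in the product has real part at least $1+n/2$. This proves \eqref{pos}.

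Put $\tilde Q=\mathsf N^{-k/2}Q\mathsf N^{-k/2}$. By \eqref{pos}, $\tilde Q(\nu_0)$ is invertible on square summable sequences. By \eqref{band}, $\tilde Q(\nu)=\tilde Q(\nu_0)(I+A(\nu))$, where $A(\nu)$ is compact with singular values
\[
s_n\le C\sum_{l=1}^{2\ell}\Bigl(\frac{1+|\nu|}n\Bigr)^l .
\]
Conjugation by $\mathsf N^r$ changes the band matrix $\tilde Q$ by a compact operator. So $\tilde Q$ has index zero on the domain of $\mathsf N^r$, for each $r\ge0$. As $r$ grows, the dimension of the kernel cannot increase and that of the cokernel cannot decrease. Both are therefore constant. The analytic Fredholm theorem gives the first assertion, and all null vectors lie in $\mathcal F$.

Suppose that there are no null vectors. Then $R(\nu)=(Q(\nu)^{-1}e_0,e_0)$ is entire. The determinant $D=\det(I-A^2)$ and the norm of $D\,(I-A^2)^{-1}$ are both at most $\prod(1+s_n(A^2))\le e^{C(1+|\nu|)}$; see [GK, Ch.~V, \S5]. Also $D(\nu_0)=1$ and $(I+A)^{-1}=(I-A)(I-A^2)^{-1}$. Thus $R$ is an entire quotient of two functions of exponential type, and so is itself of exponential type.

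By \eqref{band}, $\|\mathsf H^{-1/2}Q'(\nu)\mathsf H^{-1/2}\|\le C/(1+|\nu|)$. With \eqref{pos} this gives $R(\nu)=O(|\nu|^{-2\ell})$ in a double sector about the line $\Re\nu=\nu_0$. The two complementary sectors have opening less than $\pi$. By the Phragm\'en--Lindel\"of theorem $R$ is bounded, and hence zero. But $R(\nu_0)>0$.
\end{proof}

Let $\mathcal A_\nu$ be the span of the functions $\tau^\nu(\log\tau)^l\varphi(\sqrt\tau z)$, $\varphi\in\mathcal S(\mathbb C)$. The fields $L$ and $\bar L$ raise $\nu$ by $\frac12$, and a homogeneous polynomial of degree $d$ lowers it by $d/2$. Expand the coefficients of \eqref{system} in Taylor series. The leading part is
\begin{equation}\label{lead}
\mathcal A_{\nu}\times\mathcal A_{\nu+1/2-k}\to\mathcal A_{\nu+1/2}\times\mathcal A_{\nu+1-k},\qquad(u,V)\mapsto(\bar Lu,\ LV+\bar LPLu).
\end{equation}
Every other term is lower by a positive multiple of $\frac12$.

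On $\mathcal S(\mathbb C)$ the operator $\bar L$ is onto, and the range of $L$ is the orthogonal complement of $\mathcal F$. As in Lemma \ref{ode}, inverting \eqref{lead} therefore reduces to solving $-S\bar LPLF=\tau^{\nu+1-k}(\log\tau)^l\varphi(\sqrt\tau z)$ with $\varphi\in\mathcal F$ and $\bar LF=0$. A solution is
\[
F=\operatorname*{Res}_{\nu'=\nu}\ \frac{l!\,\tau^{\nu'}}{(\nu'-\nu)^{l+1}}\bigl(Q(\nu')^{-1}\varphi\bigr)(\sqrt\tau z).
\]
So \eqref{lead} is onto for every $\nu$. For the $\nu$ of Lemma \ref{pencil} it has a null vector with $u_0\ne0$. We obtain a formal solution $\sum(u_l,V_l)$ of \eqref{system} with $u_l\in\mathcal A_{\nu-l/2}$.

Take an asymptotic sum, supported in $\tau\ge1$, and invert the Fourier transform. A term of $\mathcal A_\nu$ gives a function of class $C^M$ if $\Re\nu<-M-1$. So does its product with any function vanishing to sufficiently high order at $0$, whatever $\nu$ may be. Hence $Eu$ is smooth. The distribution $u$ agrees with a Schwartz function outside each neighborhood of $0$. It is not smooth at $0$, since its Fourier transform does not decrease rapidly. This proves (iii).

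\medskip
\emph{Proof of} (ii). The points of $\mathcal N$ of a given order form a semianalytic set. By curve selection [BM], $\mathcal N$ contains a regular analytic arc $x(\varepsilon)$ on which the order is a constant $2k$. The function $\partial_\varepsilon\,a(x(\varepsilon)y)$ vanishes to order $2k$ in $y$. It is obtained by applying to $a(x(\varepsilon)y)$ the right invariant field determined by the tangent of the arc. Its part of degree $2k-2$ is thus $\xi\,\partial_tP$, where $P$ is the initial form and $\xi$ is the $\partial_t$-component of the tangent in the left invariant frame. So $\xi=0$, and the arc is Legendrian.

A contact change of coordinates preserves the class \eqref{E} up to a positive factor. It changes initial forms by automorphisms and positive constants. Using such a change, then the reduction of Section 2 and a rotation, we may assume that $E$ has the form \eqref{normal} and that the arc lies on the axis $x_1=x_3=0$. Expand all coefficients in $x_1$ and $x_3$, with weights one and two. The leading part $P(x_1,x_2,x_3)$ of $a$ is the initial form at $(0,x_2,0)$, and so it depends on $x_3$.

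We repeat the preceding construction. Now $\tau$ is dual to $x_3$, the exponent $\nu$ is a smooth function of $x_2$, and $\mathcal A_\nu$ is spanned by the functions $\tau^{\nu(x_2)}(\log\tau)^l\varphi(\sqrt\tau x_1,x_2)$. Here $\varphi$ is a Schwartz function with $x_2$-support in a short interval. The derivative $\partial_2$ preserves $\mathcal A_\nu$. With $L_0,\bar L_0$ as in Section 8 and $Y_0=\bar L_0+\mu(0,x_2,0)L_0$, the leading part of \eqref{system} is
\[
(u,V)\mapsto(Y_0u,\ -Y_0^*V+\bar L_0PL_0u).
\]
Since $|\mu|<1$, the operator $Y_0$ maps $\mathcal S(\R)$ onto itself. Its kernel is spanned by $e=\exp(-2\tau x_1^2\frac{1-\mu}{1+\mu})$, and the range of $Y_0^*$ is the orthogonal complement of $e$. The role of $Q$ is taken by the scalar polynomial
\[
Q(\nu,x_2)=\int P(x_1,x_2,i\partial_\tau)(\tau^\nu L_0e)\ \overline{L_0e}\ dx_1\Big|_{\tau=1}.
\]

On a subarc, $P$ has constant degree $2\ell>0$ as a polynomial in $x_3$, with leading coefficient $P_{2\ell}\ge0$. The coefficient of $\nu^{2\ell}$ in $Q$ is $(-1)^\ell\int P_{2\ell}|L_0e|^2dx_1\ne0$. On a smaller subarc the roots of $Q$ are bounded, and one of them, $\nu(x_2)$, is smooth. Only finitely many of the numbers $\nu(x_2)-l/2$ can be roots. Shrinking the subarc again, we may assume that each has constant multiplicity, possibly zero. The residue formula then depends smoothly on $x_2$. The recursion and the summation go through as before, and give a distribution $u$, singular on the arc, with $Eu$ smooth. This proves Theorem C. \qed

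\end{document}
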